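# Boundary Layers and Well-Posedness for Temple Systems of Conservation Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary condition satisfied by a limit of approximate solutions of a hyperbolic system generally depends on the approximation. Joseph and LeFloch conjectured that it does not for Temple systems, and expected the boundary entropy inequalities to give a well-posed problem in that class. We prove both statements and their converse. For a strictly hyperbolic Temple system, and initial and boundary data of arbitrarily large finite variation, there is exactly one bounded entropy solution. It is the limit of the vanishing viscosity method, of the Godunov scheme and of Lax–Friedrichs type schemes. The fields need not be genuinely nonlinear, the ranges of their speeds may overlap, and the boundary may be characteristic for several of them. Conversely, every other strictly hyperbolic system with a strictly convex entropy has a boundary speed at which these methods yield different boundary conditions and the entropy formulation has more than one solution.

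## 1. Introduction

We study a strictly hyperbolic system of $N$ conservation laws in a quarter plane,
$$\partial_t u+\partial_x f(u)=0,\qquad x>0,\ t>0,\tag{1.1}$$
together with

1. initial data
$$u(x,0)=u_I(x),\tag{1.2}$$
2. the inequalities, for convex entropy pairs $(U,F)$,
$$\partial_tU(u)+\partial_xF(u)\le0,\tag{1.3}$$
3. Dirichlet data
$$u(0,t)=u_B(t).\tag{1.4}$$

Approximate solutions can be made to satisfy (1.4), but part of this condition is lost in a boundary layer. The limit is expected to satisfy only
$$u(0+,t)\in\mathcal E(u_B(t))\tag{1.5}$$
for some set of admissible boundary values. One constraint on the trace $v=u(0+,t)$ is the boundary entropy inequality of Dubois and LeFloch [14],
$$F(v)-F(u_B)-\nabla U(u_B)\big(f(v)-f(u_B)\big)\le0.\tag{1.6}$$

Joseph and LeFloch [19] attached sets $\mathcal E$ to the vanishing viscosity method and to several difference schemes. These sets essentially agree for scalar equations and for linear systems. They conjectured that the same is true in Temple's class [30], and they suggested in their concluding section that (1.6) makes the problem well posed there. Our purpose is to determine exactly which systems have such an intrinsic boundary condition. We obtain three results.

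- **Well-posedness and convergence (Theorem 3.2).** For a Temple system with data of bounded variation, of any size, the conditions (1.1)–(1.3) and (1.6) determine one bounded solution. Viscous, Godunov and Lax–Friedrichs approximations all converge to it. No regularity of the solution is assumed in the uniqueness statement.
- **The conjecture (Theorem 4.1).** For a Temple system, the entropy set and the Godunov set are equal. The viscous and discrete layer sets are also equal, and differ from the former only by stationary shocks.
- **The converse (Theorem 4.2).** For any other system with a strictly convex entropy, both conclusions fail at some boundary speed, already for arbitrarily close constant data.

In Section 2 we show that the shock speeds issuing from one state of a Temple system are ordered by family. This replaces the usual assumption that the characteristic speeds range in disjoint intervals.

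In Section 3 we prove a Sturm theorem: a bounded entropy solution cannot create sign changes in its Riemann invariants. Such a solution therefore has bounded variation and finitely many level curves at almost every level. Uniqueness follows by estimating the flux of the difference of two solutions through these curves.

Section 4 treats the sets of admissible boundary values, and Section 5 gives two examples.

We end this introduction with earlier work. For $N=1$ the theory is due to Bardos, Leroux and Nédélec [6] and Otto [25]. For systems, see Benabdallah and Serre [7] on the entropy formulation, and Gisclon and Serre [15] on layer sets and their dependence on the viscosity. Amadori [1] and Ancona, Marson and Spinolo [4] constructed solutions of small variation with characteristic boundaries. Spinolo [28] proved convergence of the viscous approximation for a triangular system with boundaries. Kang, Meng, Oh and Vasseur [20] recently proved weak–BV stability for subsonic isentropic flow, for small BV solutions and competitors with strong traces.

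For Temple systems on the line, the variation bounds for approximate solutions go back to LeVeque and Temple [21] and Serre [26]; see also Haspot and Jana [17]. Heibig [18] proved a uniqueness theorem in BV. Lipschitz semigroups for large data were constructed by Baiti and Bressan [5], Bianchini [8], and Bressan and Goatin [11]. The closest results with a boundary are those of Ancona and Goatin [3] and Colombo and Groli [13], who construct flows by front tracking. In [3] the fields are genuinely nonlinear, the data are merely bounded, and uniqueness holds under an Oleinik type estimate. Here uniqueness follows from the entropy inequalities alone, and this is what identifies the limits of the different methods.

Several tools are borrowed. The entropies of Section 2 are classical [27]. Our comparison functional is related to those of Heibig [18] and of Liu and Yang [23]. The iterated integrals of Section 3 extend the interaction functional of Bony [10], and the count of sign changes is modeled on the parabolic lap number [24].

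## 2. Temple Systems

Let $K\subset\mathbb R^N$ be compact and convex. Let $f$ be smooth near $K$, with $\nabla f$ having real eigenvalues $\lambda_1<\dots<\lambda_N$.

**Definition 2.1.** The system is of *Temple class on $K$* if there is a smooth diffeomorphism $w=(w_1,\dots,w_N)$, defined near $K$ and mapping $K$ onto a product $I_1\times\dots\times I_N$ of nondegenerate intervals, such that:

- $\nabla w_j$ is a left eigenvector for $\lambda_j$;
- each level set $\{u\in K: w_j(u)=k\}$ is the intersection of $K$ with a hyperplane.

We assume this through Section 4.1. All states lie in $K$. We put $L=\max_{j,K}|\lambda_j|$, and $C$ denotes constants depending only on $f$ and $K$.

Let $\ell_j(k)$ be the unit normal to $\{w_j=k\}$, oriented like $\nabla w_j$. Fixing all coordinates but $w_j$ defines a straight segment, the *$j$-line* through $u$. Its unit direction $r_j(u)$, oriented by increasing $w_j$, is a right eigenvector. We write $u[j,k]$ for the point of this line at which $w_j=k$.

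For any $v$ with $w_j(v)=k$, set
$$a_j(u,k)=\ell_j(k)\cdot(u-v),\qquad q_j(u,k)=\ell_j(k)\cdot\big(f(u)-f(v)\big).\tag{2.1}$$
Neither depends on the choice of $v$, because $\ell_j(k)\nabla f=\lambda_j\ell_j(k)$ on the level set. The function $a_j$ is the product of $w_j(u)-k$ and a smooth positive function.

Let $\sigma_j(u,k)$ be the mean of $\lambda_j$ over the segment from $u$ to $u[j,k]$. It is smooth, and
$$f(u)-f(u[j,k])=\sigma_j(u,k)\,(u-u[j,k]),\qquad q_j=\sigma_ja_j,\qquad \sigma_j(u,k)=\sigma_j\big(u[j,k],w_j(u)\big).\tag{2.2}$$

The *elementary entropy pairs* of family $j$ and level $k$ are
$$\eta=a_j(\cdot,k)^\pm,\qquad \psi=\sigma_j(\cdot,k)\,\eta ,$$
where $a^\pm=\max(\pm a,0)$. They are convex entropy pairs, Lipschitz in $(u,k)$, with $|\psi|\le L\eta$. Their averages in $k$ against smooth nonnegative weights are smooth convex entropy pairs.

**Lemma 2.2.** *There is $\kappa>0$ such that*
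$$\sigma_i(u,k)+\kappa\le\sigma_j(u,m)\qquad\text{for all } i<j,\ u\in K,\ k\in I_i,\ m\in I_j.\tag{2.3}$$

*Proof.* Consider a pair $A=\alpha\cdot u+\text{const}$, $Q=\alpha\cdot f(u)+\text{const}$. Suppose that on the segment from $u$ to $u[j,m]$ we have $A>0$ and $\lambda_j-Q/A$ has a fixed strict sign. We claim that $\sigma_j(u,m)-Q(u)/A(u)$ has the same sign.

Use arclength $s$ from $u$. Then $A'$ is constant and $Q'=\lambda_jA'$. Put $\rho=Q(u)/A(u)$ and $h(s)=\int_0^s(\lambda_j-\rho)$. Then $Q-\rho A=A'h$, and hence
$$\lambda_j-Q/A=A\,(h/A)'.$$
So $h(s)$ has the stated sign for $s>0$, which proves the claim.

Let $i\ne j$. First take $(A,Q)=-\partial_k(a_i,q_i)(\cdot,k)$ at $k=w_i(u)$. On the $j$-line through $u$ we have $A>0$ and $Q/A=\lambda_i$. Thus $\sigma_j(u,m)-\lambda_i(u)$ has the sign of $j-i$, for all $u$ and $m$.

Next, for $m\ne w_j(u)$, apply the claim along the $i$-line with $(A,Q)=\pm(a_j,q_j)(\cdot,m)$, for which $Q/A=\sigma_j(\cdot,m)$. It shows that $\sigma_j(u,m)-\sigma_i(u,k)$ has the sign of $j-i$. Compactness gives $\kappa$. ∎

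We record two consequences.

*Shocks.* Suppose $f(u^+)-f(u^-)=s(u^+-u^-)$. Multiplying by $\ell_j(w_j(u^+))$ shows that $s=\sigma_j(u^-,w_j(u^+))$ whenever $w_j$ jumps. By (2.3), only one coordinate can jump. With $u^-$ on the left, the elementary entropy inequalities then amount to Oleinik's condition
$$\sigma_j(u^+,k)\le s\le\sigma_j(u^-,k)\qquad\text{for } k \text{ between } w_j(u^-)\text{ and }w_j(u^+).\tag{2.4}$$

*The Riemann problem.* Given $u_L$ and $u_R$, put $z_0=u_L$ and $z_j=z_{j-1}[j,w_j(u_R)]$. On each segment $[z_{j-1},z_j]$ the system is a scalar law. Its entropy solution is a monotone fan, with speeds between $\min\sigma_j(z_{j-1},\cdot)$ and $\max\sigma_j(z_j,\cdot)$. By (2.3) these fans fit together. The resulting solution satisfies every convex entropy inequality, and each $w_j$ is monotone in $x/t$. We denote its value at $x/t=0+$ by $R(u_L,u_R)$.

Finally, let $J_j(v)$ be the interval between $w_j(v)$, excluded, and $w_j(u_B)$, included. It is empty when the two are equal. Define
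$$\begin{aligned}\mathcal E(u_B)&=\{v\in K:\ \sigma_j(v,k)\le0\ \text{ for all } j \text{ and all } k\in J_j(v)\},\\ \mathcal E^\circ(u_B)&=\{v\in K:\ \sigma_j(v,k)<0\ \text{ for all } j \text{ and all } k\in J_j(v)\}.\end{aligned}\tag{2.5}$$

## 3. Weak Solutions and Their Approximations

We use only the elementary entropies in the definition of a solution.

**Definition 3.1.** An *entropy solution* is a weak solution $u$ of (1.1)–(1.2), with values in $K$, such that every elementary pair has the following two properties. First,
$$\iint\big(\eta(u)\partial_t\varphi+\psi(u)\partial_x\varphi\big)\,dx\,dt+\int\eta(u_I)\varphi(x,0)\,dx\ge0\tag{3.1}$$
for all test functions $\varphi\ge0$ supported in $\{x>0\}$. Second, the weak-star trace $\Psi$ of $\psi(u)$ at $x=0$ satisfies
$$\Psi(t)\le0\qquad\text{for almost every } t \text{ such that }\eta(u_B(t))=0.\tag{3.2}$$
A *measure-valued entropy solution* is a Young measure $\nu$ on $K$ whose averages satisfy the same conditions and, for all elementary pairs, Tartar's relation
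$$\langle\nu,\eta_1\psi_2-\eta_2\psi_1\rangle=\langle\nu,\eta_1\rangle\langle\nu,\psi_2\rangle-\langle\nu,\eta_2\rangle\langle\nu,\psi_1\rangle .$$

The trace $\Psi$ exists by (3.1): for a test function $\chi(t)\ge0$, the map $x\mapsto\int\psi(u)\chi\,dt$ is monotone up to a linear term. Condition (3.2) follows from (1.6), or from its weak form [19, (2.11)], by using averages of elementary entropies that vanish near $u_B$.

We consider the viscous approximation
$$\partial_tu^\epsilon+\partial_xf(u^\epsilon)=\epsilon\,\partial_{xx}u^\epsilon,\qquad u^\epsilon(x,0)=u_I^\epsilon(x),\qquad u^\epsilon(0,t)=u_B^\epsilon(t).\tag{3.3}$$
Its data are smooth, compatible at the corner, $K$-valued, and of uniformly bounded variation (locally in time). The functions $u_I^\epsilon$ are constant for large $x$ and converge almost everywhere to $u_I$. We require $u_B^\epsilon(s)\to u_B(t)$ as $(\epsilon,s)\to(0,t)$ at every continuity point $t>0$ of $u_B$, as is the case for mollifications.

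We also consider the schemes
$$u_i^{n+1}=u_i^n-\frac\tau h\big(g(u_i^n,u_{i+1}^n)-g(u_{i-1}^n,u_i^n)\big),\qquad i\ge1.\tag{3.4}$$
Here $\tau/h$ is fixed, and $u_i^0$ and $u_0^n$ are cell averages of $u_I$ and $u_B$. The Godunov and Lax–Friedrichs type fluxes, with their step restrictions, are
$$\begin{aligned}g(u,v)&=f(R(u,v)),&&2L\tau\le h,\\ g(u,v)&=\tfrac12\big(f(u)+f(v)\big)-\tfrac1{2\theta}(v-u),&&\theta L<1,\quad 2\tau\le\theta h.\end{aligned}\tag{3.5}$$

**Theorem 3.2.** *Let the system be of Temple class on $K$. Let $u_I$ and $u_B$ take values in $K$, with $u_I\in BV(\mathbb R_+)$ and $u_B\in BV(0,T)$ for every $T$.*

*1) There is exactly one entropy solution $u$. It is continuous in time with values in $L^1_{loc}$, and*
$$TV\,w_j(u(\cdot,t))\le TV\,w_j(u_I)+\big|w_j(u_I(0+))-w_j(u_B(0+))\big|+TV_0^t\,w_j(u_B).\tag{3.6}$$
*Its trace satisfies (1.5) for almost every $t$, with the set (2.5). Within families of data of uniformly bounded variation, $u$ depends continuously on the data in $L^1_{loc}$.*

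*2) Every measure-valued entropy solution is the Dirac mass at $u$.*

*3) The approximations (3.3) and (3.4)–(3.5) converge to $u$ in $L^1_{loc}$.*

The solution satisfies (1.3) and (1.6) for all smooth convex entropies. The former follows from the BV chain rule and (2.4), and the latter from Theorem 4.1.

Part 2 applies beyond the methods listed in part 3. Consider any $K$-valued approximations that are consistent with Definition 3.1 and whose elementary entropy productions are relatively compact in $H^{-1}_{loc}$. The div–curl lemma [29] gives Tartar's relation, so these approximations converge strongly to $u$.

The proof occupies the rest of this section. We work on a bounded time interval and take $u_B$ constant afterwards. We use the chain rule, the coarea formula and the Gauss–Green formula for BV functions [2].

### 3.1. Sign Changes

Let $\nu$ be a measure-valued entropy solution. This includes the case of an entropy solution.

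**Step 1: Removing the boundary.** The traces $\Psi$ are Lipschitz in the level $k$. Apply (3.2) at levels in a countable dense set containing the endpoints of $I_j$, and let the level approach $w_j(u_B(t))$. This gives $\Psi\le C|w_j(u_B)-k|$ wherever $\eta(u_B)>0$. Hence there is $\Lambda\ge L$, with $\Lambda>0$ depending only on $f$ and $K$, such that
$$\Psi\le\Lambda\,\eta(u_B)\qquad\text{almost everywhere.}$$

Extend the solution to $x<0$ by $u(x,t)=u_B(t-x/\Lambda)$. Define
$$(\tilde\eta,\tilde\psi)=\begin{cases}(\langle\nu,\eta\rangle,\langle\nu,\psi\rangle),&x>0,\\ (\eta(u),\Lambda\eta(u)),&x<0.\end{cases}$$
Then, on the whole line,
$$\partial_t\tilde\eta+\partial_x\tilde\psi\le0,\qquad|\tilde\psi|\le\Lambda\tilde\eta.\tag{3.7}$$
Conversely, (3.7) implies (3.2).

**Step 2: Iterated integrals.** A *pattern* is a sequence $(\eta_1,\dots,\eta_n)$ of elementary entropies such that, for each $m<n$, either $\eta_m\eta_{m+1}\equiv0$ or $\eta_m$ belongs to a higher family than $\eta_{m+1}$. The pattern *occurs* in an interval $J$ at time $t$ if
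$$\int_{x_1<\dots<x_n,\ x_m\in J}\ \prod_{m=1}^n\tilde\eta_m(x_m,t)\,dx_1\cdots dx_n>0.\tag{3.8}$$

**Lemma 3.3.** *A pattern that occurs in $(\alpha,\beta)$ at time $t_2$ occurs in $(\alpha-\Lambda(t_2-t_1),\,\beta+\Lambda(t_2-t_1))$ at each earlier time $t_1\ge0$.*

*Proof.* For now, positive times are restricted to the common Lebesgue points of the maps $t\mapsto\tilde\eta(\cdot,t)\in L^1_{loc}$. This restriction is removed in Step 3. We may assume that $\alpha$ and $\beta$ are finite.

By (2.3) and Tartar's relation,
$$\tilde\eta_m\tilde\psi_{m+1}-\tilde\psi_m\tilde\eta_{m+1}\le0\qquad\text{almost everywhere.}$$
Multiply each pair by the indicator of the trapezoid $\alpha-\Lambda(t_2-t)<x<\beta+\Lambda(t_2-t)$. This preserves (3.7). Mollify in $(x,t)$, and let $I^\epsilon(t)$ be the integral (3.8) of the resulting functions $\eta^\epsilon_m$ over the whole line.

Differentiate $I^\epsilon$, use $\partial_t\eta_m^\epsilon\le-\partial_x\psi_m^\epsilon$, and integrate in $x_m$ from $x_{m-1}$ to $x_{m+1}$. Grouping the terms in which $x_m=x_{m+1}$, we find
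$$\frac{dI^\epsilon}{dt}\le\text{const}\sum_{m<n}\int\big(\eta_m^\epsilon\psi_{m+1}^\epsilon-\psi_m^\epsilon\eta_{m+1}^\epsilon\big)^+dx .$$
The right side tends to zero in $L^1(dt)$ by dominated convergence. So the limit $I(t)$ is nonincreasing.

As $t\to0$, every weak-star limit of $\tilde\eta_m(\cdot,t)$ is at most its initial value, by (3.1). The integral (3.8) is monotone and weak-star continuous in its factors. Thus $t_1=0$ is allowed. ∎

**Step 3: Bounded variation.** Let $n_k(t)+1$ be the maximal length of an alternating pattern of $a_j(\cdot,k)^+$ and $a_j(\cdot,k)^-$ that occurs on the line at time $t$. Lemma 3.3 gives $n_k(t)\le n_k(0)$. By the coarea formula, $\int n_k(0)\,dk$ is the variation of $w_j$ for the extended initial data. In particular, $n_k(t)$ is finite for almost every $k$.

If $\langle\nu,a_j^+\rangle$ and $\langle\nu,a_j^-\rangle$ were both positive on a set of positive length, alternating patterns of every length would occur. Therefore, at almost every point, $\nu$ charges only one side of almost every level of each $w_j$. It is a Dirac mass, say at $u$.

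The coarea formula now gives (3.6). By (1.1), $u$ is Lipschitz in time with values in $L^1_{loc}$, and is locally BV in $(x,t)$. Lemma 3.3 extends to all times by continuity. The trace at $x=0$ is strong, and (3.2) says exactly that it lies in $\mathcal E(u_B(t))$.

**Step 4: Level curves.** Fix $t_0\ge0$ and $j$. For almost every $k$ there are finitely many $\Lambda$-Lipschitz *level curves* $x=\gamma(t)$, defined on intervals $[t_0,T_\gamma)$, with the following properties. They issue from distinct sign changes of $w_j(u(\cdot,t_0))-k$. For almost every $t$, the points $\gamma(t)$ are distinct and are exactly the sign changes of $w_j(u(\cdot,t))-k$.

To see this, choose $k$ such that $n_k(t_0)<\infty$ and $\{w_j=k\}$ is negligible both in the plane and at time $t_0$. The nonincreasing integer $n_k$ is constant on finitely many time intervals. On each of them, Lemma 3.3 applied to half-lines shows that the $m$-th sign change is $\Lambda$-Lipschitz. At a time separating two intervals, the lemma applied to short intervals shows that no more curves leave a point than arrive there. At $t_0$ it shows that at most one curve leaves each sign change, and none leaves any other point. We then concatenate the curves.

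For Borel functions $\phi\ge0$ supported in $\{x>0,\ t>t_0\}$, the coarea formula reads
$$\int\phi\,d|\partial_xw_j(u)|=\int_{I_j}\sum_\gamma\int\phi(\gamma(t),t)\,dt\,dk.\tag{3.9}$$
The diffuse parts of the derivatives satisfy $\partial_tw_j+\lambda_j\partial_xw_j=0$, and the jump part of $Dw_j$ is carried by $j$-shocks. For almost every level, the normal to a level curve is parallel to the direction of the measure $Dw_j$.

Hence, for almost every $k$ and almost every $t$ with $\gamma(t)>0$, the limits $u^\pm=u(\gamma(t)\pm,t)$ lie on one $j$-line, weakly on opposite sides of the level $k$, and
$$\gamma'=\sigma_j\big(u^-,w_j(u^+)\big),\qquad\sigma_j(u^+,k)\le\gamma'\le\sigma_j(u^-,k).\tag{3.10}$$
This includes the case $u^+=u^-$. Negligible sets of levels are discarded from now on.

### 3.2. Uniqueness

For $u\in K$ and $k\in I_i$, set
$$e_i(u,k)=\big|u-u[i,k]\big|,\qquad g_i(u,k)=\sigma_i(u,k)\,e_i(u,k).$$
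Thus $g_i$ is the integral of $\lambda_i$, in arclength, over the segment from $u$ to $u[i,k]$. Both functions are Lipschitz. Moreover $e_i=M_i|a_i|$, where $M_i=1/(\ell_i(k)\cdot r_i(u))$ is smooth, positive and constant along $i$-lines.

Let $u$ and $v$ be two entropy solutions with the same data. Put
$$E_i=e_i(u,w_i(v)),\qquad G_i=g_i(u,w_i(v)),\qquad d_i=|w_i(u)-w_i(v)|.$$
The functions $E_i$ and $d_i$ are comparable. For $i\neq j$ define the measure
$$\mu^u_{ij}=d_i^*\,|\partial_xw_j(u)|,\qquad d_i^*=\begin{cases}d_i(x-,t),&i>j,\\ d_i(x+,t),&i<j,\end{cases}$$
and define $\mu_{ij}^v$ in the same way. So $d_i$ is evaluated on the side from which an $i$-wave would reach a $j$-wave.

**Lemma 3.4.** *In $\{x>0\}$,*
$$\partial_tE_i+\partial_xG_i\le C\sum_{j\ne i}\big(\mu_{ij}^u+\mu_{ji}^v\big).\tag{3.11}$$

*Proof.* We treat the diffuse part first. Write $E_i=|A|$ and $G_i=\sigma_i|A|$, where
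$$A=M_ia_i=r_i(u)\cdot(u-u[i,k]),\qquad \sigma_iA=r_i(u)\cdot\big(f(u)-f(u[i,k])\big),\qquad k=w_i(v).$$
It suffices to bound the diffuse part of $\partial_tA+\partial_x(\sigma_iA)$ in absolute value.

For fixed $k$, the pair $(a_i,q_i)$ is a conservation law. So the derivatives of $u$ contribute only through $M_i$, and give at most $Cd_i\sum_{j\ne i}|\partial_xw_j(u)|$.

Since $\partial_k(\sigma_iA)=\lambda_i(u[i,k])\,\partial_kA$, the derivatives of $v$ contribute
$$\big(\lambda_i(u[i,w_i(v)])-\lambda_i(v)\big)\,\partial_kA\;\partial_xw_i(v).$$
The first factor is at most $C\sum_{j\ne i}d_j$ in absolute value.

Now consider a jump of speed $s$, and put $\Theta(u,k)=g_i(u,k)-se_i(u,k)$. We must bound the jump of $\Theta(u,w_i(v))$. We change $u$ and $v$ one at a time.

*Changing $u$ with $k$ fixed.* At an $i$-shock, $M_i$ is unchanged, and the increment is nonpositive by the entropy inequality. At a $j$-shock with $j\ne i$, both the sign of $a_i$ and the value of $q_i-sa_i$ are unchanged. The increment is then $(\sigma_i-s)|a_i|\,[M_i]$, which is at most $C|w_i(u)-k|\,|[w_j(u)]|$.

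*Changing $v$ with $u$ fixed.* Only an $i$-shock matters. Let $\bar v=v^\pm[i,w_i(u)]$. By symmetry along the $i$-line, $\Theta(\bar v,w_i(v^\pm))=\Theta(v^\pm,w_i(u))$. The increment of this quantity is nonpositive, as above. Also $\Theta(u,k)=|w_i(u)-k|\,\Phi(u,k)$ with $\Phi$ smooth, and $w_i(\bar v)=w_i(u)$. Hence $\Theta(u,\cdot)-\Theta(\bar v,\cdot)$ has Lipschitz constant at most $C|u-\bar v|$. The increment is therefore at most $C\sum_{j\ne i}|w_j(u)-w_j(v)|\,|[w_i(v)]|$.

If $u$ has a $j$-shock with $j<i$, change $u$ first. If $j>i$, change $v$ first. In the other cases the order is irrelevant. With this choice, the one-sided values that appear are those in the definition of $\mu^u$ and $\mu^v$. ∎

**Proof of uniqueness.** Suppose that $u=v$ at some time, which we take as $t=0$. We show that they agree for a short time near each point $x_0\ge0$. Let $\delta>0$ be small, depending only on $f$ and $K$. The constants $C$ below do not depend on $\delta$.

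**Step 1: Localization.** Let $u_L$ and $u_R$ be the limits at $x_0$ of the extended data, with coordinates $w_j^L$ and $w_j^R$. Choose $r>0$, with $r<x_0$ if $x_0>0$, so that each $w_j$ has variation at most $\delta$ on $(x_0-r,x_0+r)$ apart from its jump at $x_0$. Set
$$D=\{0<t<r/(4\Lambda),\ |x-x_0|<r-\Lambda t\},\qquad D^+=D\cap\{x>0\}.$$
Steps 1 and 2 apply to both solutions.

By Lemma 3.3 with $n=1$, each $w_j$ stays in $D$ within $\delta$ of the interval between $w_j^L$ and $w_j^R$. Moreover, in $D$,
$$\text{for } i<j,\qquad|w_i-w_i^R|\le\delta\quad\text{or}\quad|w_j-w_j^L|\le\delta.\tag{3.12}$$
Indeed, let $\eta_1$ measure the excess of $w_j$ above $w_j^L+\delta$ or below $w_j^L-\delta$. Let $\eta_2$ do the same for $w_i$ and $w_i^R$. Initially $\eta_1$ vanishes to the left of $x_0$ and $\eta_2$ vanishes to the right. So the pattern $(\eta_1,\eta_2)$ never occurs in a section of $D$, which gives (3.12).

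Call $k$ a *principal* level if it lies between $w_j^L$ and $w_j^R$, at distance greater than $\delta$ from both. Denote the interval of these levels by $P_j$. A principal level has exactly one curve $\gamma_{j,k}$ in $D$, and this curve issues from $x_0$. The curves $\gamma_{j,k}$ are ordered from left to right as $k$ moves from $w_j^L$ to $w_j^R$. For the other levels,
$$\int_{I_j\setminus P_j}\#\{\text{curves of level } k\text{ meeting } D\}\,dk\le3\delta.\tag{3.13}$$

Let $z_0,\dots,z_N$ be the intermediate states of the Riemann problem $(u_L,u_R)$. Along $\gamma_{j,k}$, the value $w_j(u^+)$ is more than $\delta$ from $w_j^L$, and $w_j(u^-)$ is more than $\delta$ from $w_j^R$. By (3.12), the state $u^+[j,k]=u^-[j,k]$ is within $C\delta$ of $z_j[j,k]$. Then (3.10) and (2.2) give, almost everywhere on $\{\gamma_{j,k}>0\}$,
$$\min\sigma_j(z_j[j,k],\cdot)-C\delta\le\gamma_{j,k}'\le\max\sigma_j(z_j[j,k],\cdot)+C\delta.\tag{3.14}$$

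By (2.3) we can choose $c_1,\dots,c_{N-1}$ with
$$\sigma_j(z_j,\cdot)+\kappa/4\le c_j\le\sigma_{j+1}(z_j,\cdot)-\kappa/4.\tag{3.15}$$
These numbers increase with $j$, since $\sigma_j(z_{j-1},w_j^R)=\sigma_j(z_j,w_j^L)$. Put $c_0=-\infty$ and $c_N=+\infty$.

Suppose $x_0>0$. Apply (3.14) to levels near the two ends of $P_j$, and use the ordering of the curves. For all principal levels we obtain
$$c_{j-1}t<\gamma_{j,k}(t)-x_0<c_jt.\tag{3.16}$$

**Step 2: The corner.** Let $x_0=0$, and define $p$ by $c_{p-1}\le0<c_p$. Principal curves lie in $\{x\ge0\}$. The same argument gives $\gamma_{j,k}\equiv0$ for $j<p$, and the upper bound in (3.16) for $j\ge p$.

We claim that, for almost every $t$, the trace $y=u(0+,t)$ satisfies
$$w_i(y)=w_i(u_B(t))\quad(i>p),\qquad\qquad\sigma_i(y,\cdot)\le-\kappa/8\quad(i<p).\tag{3.17}$$

Write $b_i=w_i(u_B(t))$, so that $|b_i-w_i^L|\le\delta$. Since the principal curves of the families $j<p$ stay at $x=0$, we have $|w_j(y)-w_j^R|\le3\delta$ for $j<p$.

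Next, $|w_m(y)-w_m^L|\le\delta$ for $m>p$. Otherwise take the largest $m$ for which this fails. By (3.12), $y[m,b_m]$ is within $C\delta$ of $z_{m-1}$. Since $y\in\mathcal E(u_B(t))$, we reach the contradiction
$$0\ge\sigma_m(y,b_m)=\sigma_m\big(y[m,b_m],w_m(y)\big)\ge c_{m-1}+\kappa/4-C\delta>0.$$
Thus $y$ is within $C\delta$ of $z_p[p,w_p(y)]$.

Suppose that $w_i(y)\ne b_i$ for some $i>p$. Then $\sigma_i(y,b_i)\le0$, so
$$\min\sigma_{p+1}(y,\cdot)\le0,\qquad\sigma_p(y,\cdot)\le-\kappa.$$
If $|w_p(y)-w_p^R|\le4\delta$, then $y$ is within $C\delta$ of $z_p$, and the first inequality contradicts (3.15). Otherwise there is $k\in P_p$ within $3\delta$ of $w_p(y)$ and strictly between $w_p(y)$ and $w_p^R$. By the second inequality and (3.14), $\gamma_{p,k}$ has negative speed whenever it is positive. So it vanishes identically. Then $w_p(y)$ lies on the same side of $k$ as $w_p^R$, or equals $k$, which is a contradiction. This proves the first part of (3.17).

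For the second part, if $w_p(y)\ne b_p$ then $\sigma_p(y,b_p)\le0$, and (2.3) applies. If $w_p(y)=b_p$, then $y$ is within $C\delta$ of $z_{p-1}$, and (3.15) and (2.3) apply.

By (3.17), the principal curves of the families $j>p$ are positive for almost every $t$. Hence (3.14) holds almost everywhere along them, and both bounds in (3.16) hold for $j>p$.

**Step 3: Boundary fluxes.** Still with $x_0=0$, we have at the boundary
$$G_i=0\quad(i>p),\qquad G_i\le-\frac\kappa8E_i\quad(i<p),\qquad G_p\le C\sum_{j<p}d_j.\tag{3.18}$$
The first two statements follow from (3.17).

For the third, let $y$ and $y'$ be the traces of $u$ and $v$. Put $k=w_p(y)$, $k'=w_p(y')$ and $\bar y=y'[p,k]$. By (3.17), $|y-\bar y|\le C\sum_{j<p}d_j$. We must bound $G_p=g_p(y,k')$, and there are three cases.

- If $k'$ is between $k$ and $b_p$, then $g_p(y,k')\le0$.
- If $k$ is between $k'$ and $b_p$, then $g_p(\bar y,k')=g_p(y',k)\le0$.
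- If $b_p$ is between $k$ and $k'$, then $g_p(\bar y,k')=g_p(\bar y,b_p)+g_p(y',b_p)$, while $g_p(y,b_p)\le0$ and $g_p(y',b_p)\le0$.

In each case the Lipschitz continuity of $g_p$ gives (3.18).

Let $\beta_i$ be the integral of $G_i^+$ over the part of $\partial D^+$ on $x=0$, plus the same integral with $u$ and $v$ exchanged. Then $\beta_i=0$ unless $x_0=0$ and $i=p$.

**Step 4: Closing the estimates.** By (3.9), each measure $\mu_{ij}^u$ or $\mu_{ij}^v$ splits into a part carried by principal levels and a remainder. Let $S$ be the sum of the masses in $D^+$ of all the remainders. It is finite.

Let $\gamma$ be a level curve of $w_j(u)$, and let $i\ne j$. Let $\Omega$ be the open part of $D^+\cap\{t<T_\gamma\}$ to the left of $\gamma$ if $i>j$, and to the right if $i<j$.

By (3.10) and (2.3), the outward flux of $(E_i,G_i)$ through $\gamma$ is at least $\kappa E_i$, evaluated from inside $\Omega$. This is because the speeds $\sigma_i$ and $\gamma'$ are based at the same state. The outward flux through the top and through the slanted sides of $D$ is nonnegative, and $E_i=0$ initially. Integrating (3.11) over $\Omega$ gives
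$$Y_i(\gamma):=\int_{\{t:\,(\gamma(t),t)\in D^+\}}d_i^*\,dt\le C\Big(\beta_i+\sum_{m\ne i}\big(\mu_{im}^u+\mu_{mi}^v\big)(\Omega)\Big).\tag{3.19}$$
The same holds with $u$ and $v$ exchanged.

Take $\gamma=\gamma_{j,k}$ principal and $i>j$. By Steps 1 and 2, $\Omega$ meets no principal $i$-curve of $v$. The only principal curves of $u$ that it can meet belong to families $m<j$, or to family $j$ with a level between $w_j^L$ and $k$. Writing $y_j(k)=Y_i(\gamma_{j,k})$, we get
$$y_j(k)\le C\Big(\beta_i+S+\sum_{m<j}\int_{P_m}y_m+\int_{\{k'\in P_j\text{ between }w_j^L\text{ and }k\}}y_j(k')\,dk'\Big).$$
Gronwall's lemma and induction on $j=1,\dots,i-1$ give $y_j\le C(\beta_i+S)$. The mirror argument treats $j=N,\dots,i+1$. Therefore
$$\big(\mu_{ij}^u+\mu_{ij}^v\big)(D^+)\le C(\beta_i+S)\qquad\text{for all } i\ne j.\tag{3.20}$$

If $x_0=0$, integrate (3.11) over $D^+$ for an index $i<p$. The measures $\mu^u_{ij}$ have mass at most $CS$ by (3.20), since $\beta_i=0$. So do the measures $\mu_{ji}^v$, since no principal $i$-curve enters $D^+$. By (3.18), the integral of $E_i$ along the boundary is at most $CS$. Using (3.18) again, $\beta_p\le CS$.

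In every case, then, all the masses in (3.20) and all the $\beta_i$ are at most $CS$. By (3.19), $Y_i(\gamma)\le CS$ for every level curve. Integrating over the nonprincipal levels and using (3.13), we obtain
$$S\le C\delta S.$$
For $C\delta<1$ this forces $S=0$. All sources and positive boundary fluxes vanish, and (3.11) gives $u=v$ in $D^+$.

We can take $r=1$ for all large $x_0$, because the variation of the tail is small. A finite covering of the remaining points shows that $u=v$ on the whole half-line for a short time. The set of times at which they agree is closed, so they agree for all times. ∎

### 3.3. Vanishing Viscosity Method

The faces of $K$ are flat and their normals are left eigenvectors. Hence $K$ is invariant for (3.3) [12], and the solution is global. We recall Serre's variation estimate [26], now with the boundary term.

Let $w=w_j(u^\epsilon)$ and $n=-\partial_ka_j(u^\epsilon,w)>0$. Differentiating $a_j(u^\epsilon,w)=0$ gives $\ell_j(w)\cdot Du^\epsilon=n\,Dw$. Multiplying (3.3) by $\ell_j(w)$, we find
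$$\partial_tw+b\,\partial_xw=\epsilon\,\partial_{xx}w,\qquad b=\lambda_j-\frac\epsilon n\big(\partial_xn-\ell_j'(w)\cdot\partial_xu^\epsilon\big).$$
Thus $z=\partial_xw$ solves $\partial_tz+\partial_x(bz)=\epsilon\,\partial_{xx}z$, and
$$\frac d{dt}\int_0^\infty|z|\,dx\le\big|bz-\epsilon\,\partial_xz\big|_{x=0}=\Big|\frac d{dt}w_j(u_B^\epsilon)\Big|.$$
Together with the equation, this gives compactness in $L^1_{loc}$.

Each $a=a_j(u^\epsilon,k)$ solves $\partial_ta+\partial_x(\sigma_ja)=\epsilon\,\partial_{xx}a$. Hence
$$\partial_t\eta(u^\epsilon)+\partial_x\big(\psi(u^\epsilon)-\epsilon\,\partial_x\eta(u^\epsilon)\big)\le0 .$$
The term $\epsilon\,\partial_x\eta(u^\epsilon)$ tends to zero in $L^1_{loc}$, so every limit satisfies (3.1).

Let $t$ be a continuity point of $u_B$ with $\eta(u_B(t))=0$ and $w_j(u_B(t))\ne k$. For small $\epsilon$, the nonnegative function $\eta(u^\epsilon)$ vanishes on the boundary near $t$. There $\psi-\epsilon\,\partial_x\eta\le0$, and in the limit $\Psi\le0$ near $t$. Continuity in $k$ gives (3.2).

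Every limit is thus an entropy solution. This proves existence and, by uniqueness, convergence of the whole family.

### 3.4. Finite Difference Schemes

Both schemes are of Godunov type [16]: the new values are cell averages of noninteracting local solutions $W(x/t;u,v)$. For the Godunov flux, $W$ is the Riemann solution. For the Lax–Friedrichs type flux, it is the Riemann solution with its values on $|x/t|<1/\theta$ replaced by their mean,
$$\tfrac12(u+v)-\tfrac\theta2\big(f(v)-f(u)\big).$$

The sets $\{w_j\le k\}$ and $\{w_j\ge k\}$ are convex. So the $w_j$-coordinate of an average lies between the extreme values of $w_j$ being averaged. It follows that $w_j(W)$ is monotone, that $K$ is invariant, and that
$$\sum_{i\ge0}\big|w_j(u_{i+1}^n)-w_j(u_i^n)\big|$$
increases in one step by at most $|w_j(u_0^{n+1})-w_j(u_0^n)|$. The approximations are therefore compact in $L^1_{loc}$.

Jensen's inequality gives the discrete entropy inequality, with the consistent numerical flux
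$$\mathcal G(u,v)=\psi(u)-\int_{-\infty}^0\big(\eta(W(\xi;u,v))-\eta(u)\big)\,d\xi .$$
This flux is nonpositive when $\eta(u)=0$. Summation by parts gives (3.1) and, as in Section 3.3, (3.2). Uniqueness again yields convergence.

It remains to prove continuous dependence. Solutions with data of uniformly bounded variation are compact by (3.6). The conditions (3.1) and (3.7) pass to the limit, and uniqueness identifies that limit. The proof of Theorem 3.2 is complete. ∎

## 4. Sets of Admissible Boundary Values

We use the following sets from [19].

- $\mathcal E^{\rm entropy}(u_B)$ consists of the states $v$ satisfying (1.6) for every smooth convex entropy.
- $\mathcal E^{\rm Riemann}(u_B)$ consists of the states $R(u_B,z)$, with $z$ arbitrary. It is the set associated with the Godunov scheme [19, Theorem 3.11].
- $\mathcal E^{\rm layer}_{\rm viscosity}(u_B)$ consists of the states $v$ for which there is a solution of
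$$B(y)\,y'=f(y)-f(v),\qquad y(0)=u_B,\qquad y(\infty)=v.\tag{4.1}$$
- $\mathcal E^{\rm layer}_{\rm scheme}(u_B)$ consists of the states $v$ for which there is a solution of
$$f^+(y_n)+f^-(y_{n+1})=f(v),\qquad y_0=u_B,\qquad y_n\to v.\tag{4.2}$$

Here $f=f^++f^-$. The smooth matrices $B$ and $\pm\nabla f^\pm$ are assumed to have the same eigenvectors as $\nabla f$, with positive eigenvalues. The Lax–Friedrichs type schemes correspond to $f^\pm=(f\pm u/\theta)/2$.

### 4.1. Temple Systems

In this subsection all states and profiles lie in $K$.

**Theorem 4.1.** *For a Temple system and every $u_B\in K$,*
$$\mathcal E^{\rm entropy}(u_B)=\mathcal E^{\rm Riemann}(u_B)=\mathcal E(u_B),\qquad\mathcal E^{\rm layer}_{\rm viscosity}(u_B)=\mathcal E^{\rm layer}_{\rm scheme}(u_B)=\mathcal E^\circ(u_B),$$
*for all $B$ and $f^\pm$ as above. Every $v\in\mathcal E(u_B)\setminus\mathcal E^\circ(u_B)$ is the right state of an admissible stationary shock whose left state lies in $\mathcal E^\circ(u_B)$. In particular, all these sets have the same image under $f$.*

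The distinction between $\mathcal E$ and $\mathcal E^\circ$ is already present for scalar equations [19, Theorems 4.1 and 4.2].

*Proof.* **Step 1: The entropy and Riemann sets.** Apply (1.6) to averages of elementary entropies with levels in the interior of $J_j(v)$, chosen to vanish near $u_B$. This gives $\mathcal E^{\rm entropy}\subset\mathcal E$.

Let $v\in\mathcal E$, $v\neq u_B$, and let $j$ be the largest index with $w_j(v)\ne w_j(u_B)$. The fastest wave in the Riemann problem $(u_B,v)$ has speed $\sup_{k\in J_j(v)}\sigma_j(v,k)\le0$. So $R(u_B,v)=v$, and $\mathcal E\subset\mathcal E^{\rm Riemann}$.

The inclusion $\mathcal E^{\rm Riemann}\subset\mathcal E^{\rm entropy}$ holds for general systems [14]. It follows by integrating over $x<0$ the inequality for the nonnegative entropy $U(u)-U(u_B)-\nabla U(u_B)(u-u_B)$.

**Step 2: Viscous layers.** Multiplying (4.1) by $\nabla w_j(y)$ gives
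$$w_j(y)'=-\rho_j(y)\,q_j\big(v,w_j(y)\big),\qquad\rho_j>0.$$
Up to a change of time, each coordinate solves a scalar autonomous equation. Now $-q_j(v,k)$ has the sign of $\sigma_j(v,k)\,(k-w_j(v))$. So $w_j(y)$ travels from $w_j(u_B)$ to $w_j(v)$ exactly when $\sigma_j(v,\cdot)<0$ on $J_j(v)$. If this holds for all $j$, the profile exists and stays in $K$.

**Step 3: Discrete layers.** Define $\sigma_j^\pm$ from $f^\pm$ as $\sigma_j$ was defined from $f$. Then $\sigma_j^+>0>\sigma_j^-$. Multiplying (4.2) by $\ell_j(k)$ gives
$$|\sigma_j^-(y_{n+1},k)|\,a_j(y_{n+1},k)=\sigma_j^+(y_n,k)\,a_j(y_n,k)-q_j(v,k).\tag{4.3}$$
Taking $k=w_j(y_n)$ shows that $w_j$ moves in the direction of $-q_j(v,w_j(y_n))$. Taking for $k$ a zero of $q_j(v,\cdot)$ shows that the sign of $w_j(y_n)-k$ is independent of $n$. As in Step 2, convergence to $v$ requires $v\in\mathcal E^\circ$.

Conversely, let $v\in\mathcal E^\circ$, and suppose that each $w_j(y_n)$ lies between $w_j(u_B)$ and $w_j(v)$. By the intermediate value theorem, the right side of (4.3) has a zero $k_j$ between $w_j(y_n)$ and $w_j(v)$. The state $y_{n+1}$ with coordinates $k_j$ solves the recursion, since the $\ell_j(k_j)$ form a basis. Each coordinate of the resulting sequence is monotone. By (4.3) its limit is a zero of $q_j(v,\cdot)$, hence is $w_j(v)$.

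**Step 4: Stationary shocks.** Let $v\in\mathcal E$. Let $k_j$ be the first zero of $q_j(v,\cdot)$ on the closed interval going from $w_j(u_B)$ to $w_j(v)$, and let $\hat v$ have coordinates $k_j$. By (2.1), $f(\hat v)=f(v)$, and so $q_j(\hat v,\cdot)=q_j(v,\cdot)$. Comparing the signs of $a_j(\hat v,\cdot)$ and $a_j(v,\cdot)$ shows that $\hat v\in\mathcal E^\circ$, and that $(\hat v,v)$ satisfies (2.4) with $s=0$. ∎

### 4.2. General Systems

Now let $f$ be smooth and strictly hyperbolic on an open set, with a smooth entropy $U$ such that $\nabla^2U>0$. We call the system *locally of Temple class* if every state is interior to a set $K$ as in Definition 2.1.

A boundary $x=ct$, with the solution on either side of it, corresponds to the flux $\pm(f(u)-cu)$ on $x>0$. This change of flux preserves Temple's class.

Riemann problems with close data are solved as in [22, 9]. The solution satisfies the entropy inequalities and consists of $N$ successive monotone fans. The $j$-th fan is made of rarefactions and shocks of family $j$. Below, all states and profiles are restricted to a small neighborhood $\mathcal V$ of $u_B$.

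**Theorem 4.2.** *Suppose that the system is not locally of Temple class. Then there are a state $u_B$, a sign, and an open interval of noncharacteristic speeds $c$, such that the following holds for the flux $\pm(f(u)-cu)$.*

*1) The germs at $u_B$ of the Riemann set, of the viscous layer set with $B=I$, and of the Lax–Friedrichs layer sets for the different values of $\theta$ are pairwise distinct.*

*2) There are constant data $u_I$, arbitrarily close to $u_B$, for which (1.1)–(1.2) has two distinct BV solutions. Both satisfy (1.3) and (1.6) for every convex entropy.*

*3) One of these solutions is a limit of viscous approximations. It is not a limit of Godunov approximations with values in $\mathcal V$.*

Together with Theorems 3.2 and 4.1, this characterizes Temple's class. It is exactly the class in which, at all boundary speeds and on both sides, the boundary condition is independent of the method. It is also exactly the class in which the entropy formulation has local uniqueness at all such boundaries.

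*Proof.* Let $\ell_k$ and $r_j$ be dual bases of eigenvectors, and put $\Gamma^k_{ij}=\ell_k\cdot\nabla^2f(r_i,r_j)$. Differentiating $\nabla f\,r_j=\lambda_jr_j$ gives
$$\ell_k\cdot(\nabla r_j\,r_i)=\frac{\Gamma_{ij}^k}{\lambda_j-\lambda_k},\qquad k\ne j.\tag{4.4}$$

**Step 1: Choice of the boundary.** Suppose that $\Gamma_{ij}^k\equiv0$ whenever $i,j\ne k$. By (4.4), each distribution $\ker\ell_k$ is involutive and has totally geodesic leaves, which are pieces of hyperplanes. Their first integrals $w_k$ form coordinates. Small boxes in these coordinates satisfy Definition 2.1. Hence, under our assumption, some $\Gamma^k_{ij}$ with $i,j\ne k$ is nonzero at some state $u_B$.

The matrix $\nabla^2U\,\nabla f$ is symmetric, so the $r_j$ can be chosen orthonormal for $\nabla^2U(u_B)$. Differentiating the symmetry relation gives, at $u_B$,
$$\Gamma^a_{bm}-\Gamma^b_{am}=(\lambda_a-\lambda_b)\,\nabla^3U(r_a,r_b,r_m).$$
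Let $i<m<j$. If $\Gamma^i_{mj}=\Gamma^j_{im}=0$, this identity gives first $\nabla^3U(r_i,r_m,r_j)=0$ and then $\Gamma^m_{ij}=0$. So there is a nonzero $\Gamma_{ij}^k$ with $k>\max(i,j)$ or $k<\min(i,j)$.

Changing the sign of $f$ if necessary, we are in the first case. Put $p=\max(i,j)$, and subtract any speed $c\in(\lambda_p,\lambda_{p+1})$. We may then assume $\lambda_p<0<\lambda_{p+1}$ at $u_B$.

**Step 2: Second-order expansions.** Write $v-u_B=\sum\zeta_jr_j(u_B)$ and $\zeta'=(\zeta_1,\dots,\zeta_p)$. We show that on each of the sets, for $k>p$,
$$\zeta_k=\frac12\sum_{i,j\le p}\Gamma_{ij}^k\Big(\frac1{\lambda_i-\lambda_k}+\frac1{\lambda_j-\lambda_k}-\frac1{s_{ij}-\lambda_k}\Big)\zeta_i\zeta_j+O(|\zeta'|^3),\tag{4.5}$$
where
$$s_{ij}=\begin{cases}\lambda_i+\lambda_j&\text{(viscosity)},\\[2pt] \dfrac{\lambda_i+\lambda_j}{1+\theta^2\lambda_i\lambda_j}&\text{(Lax–Friedrichs)},\\[8pt] \min(\lambda_i,\lambda_j)&\text{(Riemann)}.\end{cases}\tag{4.6}$$

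For (4.1) and (4.2), the state $v$ is a hyperbolic rest point. Its local stable manifold depends smoothly on $v$ and has the form
$$v+\sum_{j\le p}\xi_jr_j(v)+\frac12\sum_{k>p}\sum_{i,j\le p}H^k_{ij}\,\xi_i\xi_j\,r_k(v)+O(|\xi|^3).$$
For the differential equation, invariance gives $(\lambda_i+\lambda_j)H^k_{ij}=\lambda_kH^k_{ij}+\Gamma^k_{ij}$. For the scheme, the multipliers are $\omega_j=(1+\theta\lambda_j)/(1-\theta\lambda_j)$, and invariance gives
$$(\omega_i\omega_j-1)H_{ij}^k=\theta\,(1+\omega_i\omega_j)\big(\lambda_kH_{ij}^k+\Gamma_{ij}^k\big).$$
In both cases $H_{ij}^k=\Gamma_{ij}^k/(s_{ij}-\lambda_k)$.

By the implicit function theorem, the condition that $u_B$ lie on this manifold defines a smooth graph over $\zeta'$, with $\xi=-\zeta'+O(|\zeta'|^2)$. Expanding $r_j(v)$ by (4.4) yields (4.5).

A state of the Riemann set is reached from $u_B$ by the first $p$ fans, in increasing order. The first integrals of $r_j$ are constant across $j$-rarefactions, and change across weak $j$-shocks by at most a constant times the cube of the strength. A monotone fan therefore follows the integral curve of $r_j$ up to a cubic error.

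Composing these curves and using (4.4), we find that the coefficient of $\zeta_i\zeta_j$ in $\zeta_k$ is $\Gamma^k_{ij}/(\lambda_j-\lambda_k)$ for $i<j$, and half of this for $i=j$. This is (4.5) with the third value in (4.6).

For $\lambda_i,\lambda_j<0$ and $\theta L<1$, the second value in (4.6) increases strictly with $\theta$ and lies strictly between the other two. Since some $\Gamma_{ij}^k\ne0$, part 1 follows.

**Step 3: Nonuniqueness.** Choose $u_I$ in the viscous layer set, with $\zeta'$ small and in a fixed direction along which the viscous and Riemann quadratic terms differ. Then $u_I\notin\mathcal E^{\rm Riemann}(u_B)$.

The constant $u_I$ satisfies (1.6), because the viscous layer set is contained in the entropy set [19, Proposition 3.5]. The restriction to $x>0$ of the Riemann solution with data $(u_B,u_I)$ also satisfies (1.3) and (1.6), and it has a different trace. This proves part 2.

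**Step 4: Different limits.** If $y$ is the profile (4.1) ending at $u_I$, then $y(x/\epsilon)$ is a steady viscous solution with boundary value $u_B$. It converges to the constant $u_I$.

Suppose that Godunov approximations with values in $\mathcal V$ have the same limit. Test the scheme and its entropy inequality against a nonnegative function whose boundary values have integral one. The weighted distributions of the boundary states $R(u_B,u_1^n)$ converge, along a subsequence, to a probability measure $\pi$ with
$$\langle\pi,f\rangle=f(u_I),\qquad\langle\pi,F\rangle\ge F(u_I).$$
The points in the support of $\pi$, with coordinates $\xi$, satisfy the Riemann version of (4.5).

Put $Q(v)=F(v)-F(u_I)-\nabla U(u_I)(f(v)-f(u_I))$, so that $\langle\pi,Q\rangle\ge0$. The Hessian of $Q$ at $u_I$ is $\nabla^2U\,\nabla f$. It is close to a form that is negative definite in the first $p$ coordinates. The other coordinates are $O(|\xi'|^2)$ on the support of $\pi$, and $O(|\zeta'|^2)$ at $u_I$. For small $\mathcal V$ it follows that
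$$Q\le-\alpha|\xi'-\zeta'|^2+C|\zeta'|^4$$
on this support, with $\alpha>0$. Hence $\langle\pi,|\xi'-\zeta'|^2\rangle\le C|\zeta'|^4$.

For $k>p$, the function $\ell_k\cdot(f-f(u_B))$ equals
$$\lambda_k\xi_k+\tfrac12\sum_{i,j\le p}\Gamma^k_{ij}\xi_i\xi_j+O(|\xi'|^3)$$
on the support, and has the same expansion in $\zeta$ at $u_I$. Averaging, and using $\lambda_k\ne0$, we find that $\zeta$ satisfies the Riemann version of (4.5). For small $\zeta'$ this contradicts the choice of $u_I$. ∎

## 5. Selected Examples

**5.1. The Leroux System.** Consider
$$\partial_t\rho+\partial_x(\rho u)=0,\qquad\partial_tu+\partial_x(\rho+u^2)=0.$$
The Riemann invariants $w_1<w_2$ are the roots of $k^2-uk-\rho=0$. The system is of Temple class on every box with $\max I_1<\min I_2$, and $\sigma_j=w_1+w_2+k$.

On $[-3,-1]\times[1,3]$, the speeds $\lambda_1$ and $\lambda_2$ range over $[-5,1]$ and $[-1,5]$. The ranges overlap and both speeds change sign. Theorem 3.2 applies, and the boundary condition is: for $j=1,2$,
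$$w_j=w_j(u_B)\qquad\text{or}\qquad w_1+w_2+\max\big(w_j,w_j(u_B)\big)\le0.$$

**5.2. Nonlinear Elastodynamics.** Consider
$$\partial_tv-\partial_xu=0,\qquad\partial_tu-\partial_xP(v)=0,\qquad P'>0,$$
and put $c^2=P'(v_B)$. Formula (4.5) becomes
$$u-u_B=c\,(v-v_B)+\frac{P''(v_B)}{(3+m)\,c}\,(v-v_B)^2+O(|v-v_B|^3).$$
Here $m=0$ for the viscosity $B=I$, $m=\theta^2c^2$ for the Lax–Friedrichs type schemes, and $m=1$ for the Godunov scheme. The case $m=0$ agrees with the explicit curve [19, (4.14)]. Wherever $P''\ne0$, the methods already differ at the fixed boundary $x=0$.

## 6. Concluding Remarks

The conclusions of the scalar theory with BV data extend to Temple systems: there is one boundary condition, one entropy solution, and one limit for the standard approximations. Theorem 4.2 shows that no larger class of strictly hyperbolic systems with a strictly convex entropy has these properties at all boundary speeds. If the boundary steps are omitted, the proof of Theorem 3.2 also gives uniqueness of $K$-valued entropy solutions of the Cauchy problem with large BV data.

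The finite variation of the data is used in Section 3 to obtain finitely many level curves, and we make no claim for data that are only bounded. The proof gives continuous dependence, but no Lipschitz constant and no rate of convergence. Finally, Theorem 4.1 covers all viscosities and flux splittings that share the eigenvectors of $\nabla f$, whereas convergence has been proved here for (3.3) and (3.5). Some restriction on the eigenvectors is necessary even for linear systems [15, 19].
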